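\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Proof{\noindent{\bf Proof.}~}
\def\qed{\hfill$\Box$\medskip}
\def\mypar#1{\vspace*{.1in}\noindent{\bf {#1}:}}
\def\lt{\langle}
\def\rt{\rangle}
\def\one{{\bf 1}}
\def\zero{{\bf 0}}
\def\enc{\mbox{\it enc\/}}

\begin{document}

\title{Copying and Equivalence in Streaming Tree Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alur and D'Antoni proved that streaming tree transducers (STTs) compute exactly the
MSO-definable transductions, and that their equivalence problem is in {\sc coNExpTime}.
We show that equivalence is in {\sc Pspace}, and in polynomial time when the number of
variables is bounded. We also show that inequivalence is hard for nondeterministic space
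$\log^2 n$, and that under the exponential time hypothesis there is no polynomial-time
algorithm even for copyless streaming string transducers.
The exact complexity for an unbounded number of variables remains open.
On the side of expressiveness, we prove the conjecture that the MSO characterization
fails for copyless transducers.
As a by-product, we obtain independent systems of word equations whose size is exponential
in the number of unknowns.
\end{abstract}

\section{Introduction}

A streaming tree transducer (STT) reads the linear encoding of a tree once, from left to right,
and assembles its output from pieces kept in finitely many variables.
Alur and D'Antoni~\cite{AD}, who introduced the model, proved that it captures the transductions
definable in monadic second-order logic (MSO). They also proved that inequivalence of two STTs
is in {\sc NExpTime}, and in {\sc NP} when the number of variables is bounded.
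Both theorems leave a question.
The first allows a value to be copied, provided that a {\em conflict relation\/} keeps the copies
from being combined. For strings such copying is unnecessary, and for trees it has been
conjectured to be necessary (see~\cite{NNP}).
For the second, they ask for a better upper bound, or for a lower bound.

In this paper, we establish the following results:
(1)~{\em Upper bounds:} equivalence of STTs is in {\sc Pspace}, which is the bound previously
known for string inputs, and it is {\sc Ptime}-complete for every fixed bound on the number of variables;
(2)~{\em Lower bounds:} inequivalence is hard for $\mbox{\sc Nspace}(\log^2 n)$, and it is hard for
$\mbox{\sc Nspace}(\log^2 n/\log\log n)$ already for copyless transducers from strings to strings; and
(3)~{\em Expressiveness:} copyless STTs cannot compute all MSO-definable transductions, so the conflict
relation cannot be dropped from the characterization.

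The complexity bounds come from one question about words. Suppose that $m$ switches control
the factors on the two sides of a word equation. Can the equation fail when all switches are on,
and hold in every other case?
We show that it cannot if each switch controls fewer than $m$ factors.
A part of the input of an STT controls only a few factors of the output, so a minimal counterexample
to equivalence departs from a fixed default input in only a few places. This gives the upper bounds.
We then show that it can, using at most $5^m$ factors.
A transducer can thus test a conjunction of conditions that its finite control does not know.
This gives the lower bounds.

Our upper and lower bounds do not meet in general.
Section~6 describes the gap, and compares our results and methods with earlier work.

\section{Transducer Model}

We recall the definitions of~\cite{AD}.

\subsection{Preliminaries}

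\mypar{Nested Words}
For each symbol $a$ of an alphabet $\Sigma$, the tagged alphabet $\hat\Sigma$ has an internal symbol $a$,
a call $\lt a$, and a return $a\rt$.
A {\em nested word\/} is a string over $\hat\Sigma$ in which calls and returns are well matched.
It is a sequence of {\em items}, each an internal symbol or a word $\lt a\,w\,b\rt$ with $w$ a nested word.
Nested words have type~0. Inserting one hole $?$ at any position of a nested word gives a word of type~1.

\mypar{Expressions and Conflicts}
Let $X$ be a set of variables, each of type 0 or 1.
Expressions are built from $\varepsilon$, output symbols, $?$, and variables by concatenation,
by enclosure $\lt a\,e\,b\rt$, and by substitution $e[e']$ of $e'$ for the hole of $e$.
Every subexpression must have type 0 or 1.
A {\em conflict relation\/} $\eta$ is a reflexive and symmetric relation on $X$.
An expression is {\em consistent\/} if it contains no variable twice and no two conflicting variables.
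A parallel, type-preserving assignment $\rho$ is {\em single-use\/} if each $\rho(x)$ is consistent, and
$\eta(x',y')$ holds whenever $x$ occurs in $\rho(x')$, $y$ occurs in $\rho(y')$, and $\eta(x,y)$ holds.
We also use a copy $X_p=\{x_p\mid x\in X\}$ of $X$, with the same conflicts among its members and none with $X$.

\subsection{Transducer Definition}

An STT has finitely many states, stack symbols, and typed variables, and a conflict relation.
It starts in an initial state, with each variable equal to $\varepsilon$ or $?$ according to its type.
Its transitions are deterministic and all its assignments are single-use.
\begin{enumerate}
\item On an internal symbol, it changes state and applies an assignment.
\item On a call, it applies an assignment, pushes the resulting values together with a stack symbol,
changes state, and resets the variables to their initial values.
\item On a return, it pops a stack symbol and values for $X_p$, changes state, and applies an assignment
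whose right-hand sides are over $X\cup X_p$.
\end{enumerate}
These choices depend on the state, the input symbol, and, at a return, the popped stack symbol.
A partial output function maps states to consistent expressions of type 0, and the output is the value
of the expression for the last state.
Two STTs are {\em equivalent\/} if they compute the same partial function.
An STT is {\em copyless\/} if $\eta$ is the identity.
A copyless STT whose inputs and outputs have only internal symbols, and whose variables have type 0,
is a {\em streaming string transducer\/} (SST)~\cite{AC11}.

\subsection{Example}\label{sec:example}

\mypar{Conditional Reverse}
Let $\Sigma=\{0,1,a,b\}$. Define $f$ on items by $f(c)=c$ for an internal symbol $c$, and by
\[
f(\lt c\ t_1\cdots t_n\ d\rt)=
\begin{cases}
f(t_n)\cdots f(t_1) & \text{if } d=b,\\
f(t_1)\cdots f(t_n) & \text{otherwise,}
\end{cases}
\]
where the $t_i$ are items. On a whole input, $f$ is applied item by item.
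This is a variant of the conditional swap of~\cite{AD}.
An STT computes $f$ with two conflicting variables $x$ and $y$, which hold the images of the items of the
current level in forward and in backward order.
An internal symbol $c$ performs $(x,y):=(xc,\,cy)$, and a call pushes $x$ and $y$.
The return $b\rt$ performs $(x,y):=(x_p\,y,\ y\,y_p)$, and any other return performs $(x,y):=(x_p\,x,\ x\,y_p)$.
The output is $x$.

\section{Properties}

In this section, we describe how the output depends on a part of the input, and we prove the two
lemmas on word equations.

\subsection{Derivations}

We view outputs as strings over the tagged output alphabet, which we call $\Delta$.
A variable of type 0 is one string {\em register}. A variable of type 1 with value $u\,?\,v$ is two registers,
holding $u$ and $v$. Substituting $u'\,?\,v'$ into $u\,?\,v$ gives the pair $(uu',v'v)$.
Hence every assignment becomes a string substitution on registers, in which an occurrence of a variable
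becomes one occurrence of each of its registers.

Fix two STTs of total size $n$ over the same input alphabet. Let $R$ be the disjoint union of their
registers, and let $K=|R|$. We may assume $K\ge1$.
Run the transducers in parallel, so that a state is now a pair of states.
Consider the grammar whose nonterminals are the pairs $(e,q)$ of such states, with the rules
\[
(e,e)\to\varepsilon,\qquad (e,q')\to(e,q)\ a,\qquad (e,q'')\to(e,q)\ \lt a\ (e',q')\ b\rt .
\]
The second rule is present when the internal symbol $a$ leads from $q$ to $q'$.
The third is present when $\lt a$ leads from $q$ to $e'$, and $b\rt$ leads from $q'$ to $q''$ while popping the
symbols that this call pushed.
The grammar has polynomial size. Let $N$ be its number of nonterminals.

Each rule carries a substitution that expresses the registers of the parent as words over $\Delta$ and the
registers of the children. In the first rule all registers are empty. In the third, the call assignment
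is substituted for $X_p$ in the return assignment.
Variables are reset at calls, so induction shows that $(e,q)$ derives exactly the nested words that lead
from $e$ to $q$. Moreover, evaluating a derivation tree bottom-up gives the register values that are reached
from the initial values.
A nonterminal $(e,q)$ is {\em final\/} if $e$ is initial and both output functions are defined at $q$.
A {\em counterexample\/} is a derivation from a final nonterminal on which the two outputs differ.
For a single STT we use the same notions with one component dropped.

Call a set of variables {\em independent\/} if no two distinct members conflict.

\begin{lemma}[Single Use]\label{lem:single}
Let $v$ be a node of a derivation. Start from the output expressions at the root, or from an independent set
of variables at an ancestor of $v$, and apply the substitutions down to $v$.
Then each register of $v$ occurs at most once in total in the resulting words.
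\end{lemma}
\Proof
Let $Y$ be independent and let $\rho$ be single-use. Consider two occurrences of equal or conflicting variables
in the expressions $\rho(y)$, $y\in Y$. They cannot lie in one expression, by consistency.
They cannot lie in different expressions, since two members of $Y$ would then conflict.
So the variables that occur form an independent set, and each occurs once.
At a return this set splits into independent subsets of $X$ and $X_p$, and we repeat the argument
with the call assignment for the latter. The variables of an output expression are independent and occur once,
so the lemma follows by induction along the path to $v$.
\qed

\subsection{Templates}

A {\em context\/} is a derivation with one subtree missing. A {\em fragment\/} is a context or a complete derivation.
A fragment expresses each register $r$ of its root as a word
\[
u_0\,r_1\,u_1\cdots r_s\,u_s ,
\]
where the $u_j$ are in $\Delta^*$ and the $r_j$ are registers of the missing subtree.
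We have $s\le K$ by Lemma~\ref{lem:single}, and $s=0$ for a complete derivation.
We call $u_j$ the {\em gap\/} with index $(r,j)$, and we call the map $r\mapsto r_1\cdots r_s$ the {\em flow}.
There are at most $\Phi=(K+1)^{K^2}$ flows, and the flow of a composition of contexts is determined by their flows.
The {\em type\/} of a fragment consists of its root nonterminal, the nonterminal of its missing subtree if there is one,
and its flow.

\begin{lemma}[Templates]\label{lem:template}
Let $C_1,\ldots,C_m$ be disjoint fragments in a derivation from a final nonterminal, and introduce one unknown for each
of their gaps. For each output there is a word over $\Delta$ and the unknowns, its {\em template}, such that:
\begin{enumerate}
\item in the templates together, each unknown occurs at most once, and at most $2K$ unknowns of each $C_i$ occur;
\item if each $C_i$ is replaced by any fragment of the same type, then the new outputs are obtained by substituting
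the new gaps into the templates.
\end{enumerate}
\end{lemma}
\Proof
Expand the output expressions from the root. On reaching $C_i$, expand its root registers in one step,
writing unknowns for the gaps. The result depends on $C_i$ only through its type, which gives the second claim.
By Lemma~\ref{lem:single}, each root register of $C_i$ is expanded at most once, so no unknown is repeated.
The number of unknowns of $C_i$ that occur is the number of root registers expanded plus the number of occurrences of
registers of the missing subtree. Each of these numbers is at most $K$.
\qed

\subsection{Word Equations with Switches}

We identify the letters of $\Delta$ with $1,\ldots,|\Delta|$, and encode $u=u_0\cdots u_{\ell-1}$ by the polynomial
$[u]=\sum_j u_jz^j$. This encoding is injective, and $[uv]=[u]+z^{|u|}[v]$.
We write $\one$ for the vector $(1,\ldots,1)$.

\begin{lemma}[Sparse Switches]\label{lem:sparse}
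Let $U$ and $V$ be words over $\Delta$ and disjoint sets of unknowns $Y_1,\ldots,Y_m$.
Suppose that for each $i$, at most $k$ positions of $UV$ carry an unknown of $Y_i$, and that $m>k$.
Give each unknown $y$ two values $y^0,y^1\in\Delta^*$.
For $g\in\{0,1\}^m$, let $U(g)$ and $V(g)$ be obtained by substituting $y^{g_i}$ for each $y\in Y_i$.
If $U(g)=V(g)$ for all $g\ne\one$, then $U(\one)=V(\one)$.
\end{lemma}
\Proof
Let $D(g)=[U(g)]-[V(g)]$. It is a sum with one term for each position $\tau$ of $U$ or $V$:
\[
D(g)=\sum_\tau \pm\, z^{\lambda_\tau(g)}\,[\tau(g)] .
\]
Here $\tau(g)$ is the value of the symbol at $\tau$, and $\lambda_\tau(g)$ is the length of the value of the prefix
before $\tau$ on its own side. We have $\lambda_\tau(g)=\lambda_\tau(0)+\sum_i e_{\tau,i}\,g_i$, where $e_{\tau,i}$ is the sum of
$|y^1|-|y^0|$ over the occurrences of unknowns $y\in Y_i$ in that prefix.

Arrange all positions on a line: those of $U$ from last to first, and then those of $V$ from first to last.
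A position is an {\em $i$-mark\/} if it carries an unknown of $Y_i$.
On an interval without $i$-marks, $e_{\tau,i}$ is constant. This is clear for an interval within one side,
and on an interval that meets both sides the value is $0$.

We cover the line by intervals that are assigned to distinct indices, so that the interval of $i$ has no $i$-mark.
Proceed from left to right. Among the unused indices, choose an $i$ for which the interval that starts at the first
uncovered position and has no $i$-mark is longest, and assign this interval to $i$.
If it does not reach the end of the line, then the next position is an $i$-mark.
That position is not a mark of any other index, so every other unused index has a mark inside the interval.
If the line is not covered after $k$ rounds, then every unused index has all its marks in the covered part.
Since $m>k$, there is such an index, and its interval covers the rest.

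Let $e_i$ be the value of $e_{\tau,i}$ on the interval of $i$, with $e_i=0$ if that interval is empty or absent.
Define operators on functions of $g$ by
\[
L_i\varphi=\varphi|_{g_i=1}-z^{e_i}\,\varphi|_{g_i=0}.
\]
They commute. If $\tau$ is in the interval of $i$, then $\tau(g)$ does not depend on $g_i$, so $L_i$ annihilates the term of $\tau$.
Hence $L_1\cdots L_mD=0$.
But $L_1\cdots L_mD$ is $D(\one)$ plus a linear combination of the values $D(g)$ with $g\ne\one$, which are all zero.
Therefore $D(\one)=0$.
\qed

The conclusion fails if a switch may control many factors.
A {\em product\/} is a sequence of factors $w^\lambda$, where $w\in\{a,b\}^*$ and the exponent $\lambda$ is $1$, $g_i$, or $1-g_i$ for some $i$.
For each $g\in\{0,1\}^m$ it evaluates to a word.
Given $m\ge1$, put $H=m^2$, and define the morphism $\mu$ by
\[
\mu(a)=a^{H}\,b\,a^{H+1},\qquad \mu(b)=a^{H+1}\,b\,a^{H}.
\]
It is injective, so $c_t=\mu^t(a)$ and $d_t=\mu^t(b)$ are distinct words, both of length $(2H+2)^t$. They satisfy
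$c_{t+1}=c_t^{H}d_tc_t^{H+1}$ and $d_{t+1}=c_t^{H+1}d_tc_t^{H}$.

\begin{lemma}[Conjunction]\label{lem:and}
There is a product $G$ with at most $5^m$ factors such that $G(\one)=d_m$, and $G(g)=c_m$ for all $g\ne\one$.
The word in each factor is $c_j^{\,e}$ or $d_j$, with $j\le m$ and $e\le H$.
\end{lemma}
\Proof
Say that a product {\em encodes\/} a condition on $g$ at level $t$ if its value is $d_t$ when the condition holds, and $c_t$ otherwise.
Applying $\mu$ to every factor raises the level by one and preserves the number of factors.
We show by induction that $g_1\wedge\cdots\wedge g_t$, and for $t\ge1$ also $g_1\wedge\cdots\wedge g_{t-1}\wedge\neg g_t$, can be encoded at level $t$
with at most $5^t$ factors. For $t=0$ take the product $b$.

Let $t<m$, and write $c=c_t$ and $d=d_t$. Let $E$ encode $g_1\wedge\cdots\wedge g_t$ at level $t$.
For $1\le i\le t$, let $D_i$ encode $g_1\wedge\cdots\wedge g_{i-1}\wedge\neg g_i$, raised from level $i$ to level $t$.
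Let $h$ be $g_{t+1}$ or $1-g_{t+1}$, and consider the product
\[
c^{H-t}\;\prod_{i=1}^{t}\Bigl(\bigl(c^{\,t+1-i}\bigr)^{1-g_i}\,D_i\Bigr)\;\;c^{h}\,E\,c^{1-h}\;\;
\prod_{i=1}^{t}\bigl(c^{\,t+1-i}\bigr)^{g_i}\;\;c^{H-t(t+1)/2}.
\]
For every $g$, exactly one of $D_1,\ldots,D_t,E$ has the value $d$, and the others have the value $c$.
So the value of the product consists of $2H+2$ blocks, one equal to $d$ and the others equal to $c$.
If the first zero of $g$ is at $i\le t$, then the number of blocks before $d$ is
\[
(H-t)+(i-1)+(t+1-i)=H.
\]
If $g_1=\cdots=g_t=1$, then it is $(H-t)+t+h=H+h$.
Thus the product encodes $g_1\wedge\cdots\wedge g_t\wedge h$ at level $t+1$.
It has at most $\sum_{i=1}^t5^i+5^t+2t+4\le5^{t+1}$ factors, and all of them have the stated form.
\qed

\section{Expressiveness}

The goal of this section is to show that the MSO characterization of~\cite{AD} does not hold for copyless STTs.
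The conditional reverse $f$ of Section~\ref{sec:example} is computed by an STT, so by that characterization it is MSO-definable.

\begin{theorem}[Conflicts Are Necessary]\label{thm:copyless}
No copyless STT computes the conditional reverse.
\end{theorem}
\Proof
Suppose that a copyless STT with $K$ registers computes $f$.
The idea is that each level of nesting needs its own copy of a typical leaf, while a leaf has only boundedly many gaps.

A string of internal symbols maps each state to a new state and a flow, and these maps form a finite monoid.
So there is $P\ge1$ such that, for $c\in\{0,1\}$ and all $M\ge1$, the strings $c^P$ and $c^{MP}$ induce the same map.
Let $D=K(K+1)+1$ and $\nu=KD^2+1$, and define
\[
T_0=\lt a\ 0^P1^P\ a\rt,\qquad T_{j+1}=\lt a\ (T_j)^{\nu}\ a\rt .
\]
We view $T_D$ as a complete $\nu$-ary tree whose leaves are the copies of $T_0$. The factors $0^P$ and $1^P$ of the leaves are called {\em blocks}.
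For an inner node $v$, let $w_v$ be $T_D$ with the return of $v$ changed to $b\rt$.
Then $f(w_v)$ lists all the blocks, with blocks of $0$'s and blocks of $1$'s alternating. Its length is $B=2P\nu^D$.

\mypar{Locating the blocks}
Fix $v$. The blocks are disjoint contexts in the derivation of $w_v$. Let $\Theta_v$ be the template that Lemma~\ref{lem:template} gives for them.
Fix $M$ with $MP>(2K+1)B$. To {\em pump\/} a block $c^P$ is to replace it by $c^{MP}$, which preserves its type.

Pump one block $s=c^P$. The output then contains at least $MP$ letters $c$, and at most $B$ of its letters lie outside the gaps of $s$.
So one of the at most $2K$ gaps of $s$ that occur in $\Theta_v$ contains more than $B$ letters $c$.
Choose one such gap, and call it the {\em heavy gap\/} of $s$ for $v$.

We claim that the heavy gaps occur in $\Theta_v$ in the order in which their blocks occur in $f(w_v)$.
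Take a block $s$ of $0$'s and a block $s'$ of $1$'s, and pump both.
By the definition of $f$, at most $B$ of the $0$'s in the output lie outside the image of $s$.
So the heavy gap of $s$ overlaps the image of $s$. Likewise, the heavy gap of $s'$ overlaps the image of $s'$.
The two gaps are disjoint factors of the output, as are the two images, so the orders agree.
For two blocks with the same letter, the claim follows by transitivity from a block with the other letter between them.

\mypar{Counting the copies}
For a leaf $\ell$ and a proper ancestor $v$ of $\ell$, let $h_v(\ell)$ be the index of the heavy gap, for $v$, of the block $0^P$ of $\ell$.
All these inputs $w_v$ agree up to the end of $\ell$, so this block has the same flow in all of them.
There are at most $K(K+1)<D$ indices, and $\ell$ has $D$ proper ancestors.
Hence $h_v(\ell)=h_{v'}(\ell)$ for some ancestor $v$ of $\ell$ and some proper ancestor $v'$ of $v$.
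We then say that $\ell$ is {\em shared\/} by $(v,v')$.

Fix $v$ and $v'$. The inputs $w_v$ and $w_{v'}$ agree until just before the return of $v$.
At that moment, write each register as a word over letters and the unknowns of the blocks below $v$.
These words are the same for both inputs.
The transducer is copyless, so the set of all its variables is independent.
By Lemma~\ref{lem:single}, each unknown therefore occurs in at most one of these words.
The heavy gap of a shared leaf occurs in both $\Theta_v$ and $\Theta_{v'}$.
So it lies in one register, and the word of that register is a factor of both templates.

Suppose that two shared leaves, below different children of $v$, had their heavy gaps in the same register.
These gaps would occur in the same order in $\Theta_v$ and $\Theta_{v'}$.
This contradicts the claim above, because $f(w_v)$ reverses the children of $v$ and $f(w_{v'})$ does not.
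So at most $K$ of the $\nu$ children of $v$ contain a leaf shared by $(v,v')$.

It follows that, for each pair of heights, at most a fraction $K/\nu$ of the leaves are shared by their ancestors at those heights.
In total at most a fraction $KD^2/\nu<1$ of the leaves are shared. But every leaf is shared.
\qed

The bottom-up ranked-tree transducers (BRTTs) of~\cite{AD} read binary trees. The leaf $\zero$ receives the initial state and values.
An inner node computes its state from its label and the states of its children, and its variables by a single-use assignment from the
variables of its children. The conjecture recorded in~\cite{NNP} concerns this model.

\begin{corollary}[Copyless BRTTs]
Copyless BRTTs are strictly less expressive than BRTTs, also when the outputs are required to be binary trees.
\end{corollary}
\Proof
Encode nested words as binary trees by $\enc(\varepsilon)=\zero$, by $\enc(wa)=a(\enc(w),\zero)$, and by
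$\enc(w\,\lt a\,w'\,b\rt)=(a,b)(\enc(w),\enc(w'))$.
The assignments of Section~\ref{sec:example} give a BRTT that maps $\enc(w)$ to $f(w)$.
A copyless BRTT with this property would give a copyless STT for $f$. At a call, the STT pushes its state, its values, and the call symbol,
and restarts in the initial state. At an internal symbol or a return, it applies the rule of the BRTT.

For tree outputs, write $c_1\cdots c_k$ as $c_1(\zero,c_2(\zero,\ldots c_k(\zero,\zero)\ldots))$.
A BRTT computes this version with variables of type 1, using substitution for concatenation.
A copyless BRTT for it would give one for the string version, by replacing each $c(e,e')$ by $c\,e\,e'$ and each $\zero$ by $\varepsilon$ in its expressions.
\qed

\section{Decision Problems}

We return to a pair of STTs and its grammar.
Their domains differ exactly when some productive nonterminal $(e,q)$, with $e$ initial, has just one of the two output functions defined at $q$.
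This is decidable in polynomial time. It remains to decide whether there is a counterexample.

\subsection{Small Counterexamples}

\begin{lemma}[Exchange]\label{lem:exchange}
Suppose that a counterexample contains $2K+1$ disjoint fragments, and that for each of them a replacement of the same type is given.
Then carrying out some nonempty subset of these replacements gives a counterexample.
\end{lemma}
\Proof
Apply Lemma~\ref{lem:sparse} to the two templates, with $k=2K$.
Let $Y_i$ be the unknowns of the $i$-th fragment, $y^1$ the original gap, and $y^0$ the gap of the replacement.
Since $U(\one)\ne V(\one)$, there is $g\ne\one$ with $U(g)\ne V(g)$.
\qed

Run the usual marking algorithm for productive nonterminals, and keep for each nonterminal the rule by which it is first marked.
This defines a {\em base derivation\/} for each productive nonterminal.
Subtrees of base derivations are base derivations. Each has fewer than $2^N$ nodes, and together they form a directed acyclic graph with at most $N$ nodes.

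A {\em step\/} is a context that consists of one rule, in which one child is missing and the other child, if present, is a base derivation.
A {\em chain\/} is a composition of zero or more steps, read from the root.
Fix an order on the steps, and order chains first by length and then lexicographically.
A chain is {\em least\/} if it is the smallest chain of its type.
For a given root, the least chains are found by breadth-first search on the pairs formed by a nonterminal and a flow.
So they have fewer than $N\Phi$ steps, and can be computed in time polynomial in $n$ and $\Phi$.

\begin{theorem}[Small Counterexamples]\label{thm:small}
If there is a counterexample, then there is one that is assembled from $O(K^2)$ pieces, each of which is a single rule, a base derivation, or a least chain.
Its input and its outputs have length at most $2^{n^{O(1)}}$.
\end{theorem}
\Proof
Call a node {\em irregular\/} if its subtree is not a base derivation. Ancestors of irregular nodes are irregular.
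Choose a counterexample with the fewest irregular nodes. If it has none, we are done.
Otherwise the irregular nodes form a tree.

This tree has at most $2K$ leaves. If it had more, then by Lemma~\ref{lem:exchange} we could replace the subtrees at a nonempty set of these leaves by
base derivations and keep a counterexample, which would have fewer irregular nodes.
So the tree also has fewer than $2K$ branching nodes. Each of its other nodes has exactly one irregular child, and thus forms a step.
The counterexample therefore consists of at most $4K$ single rules, $4K$ base derivations, and $4K$ chains.

We treat these chains one at a time. Replace the current chain by the smallest chain of its type for which the whole derivation is still a counterexample.
Cut off its shortest prefix that is not a least chain, and repeat with the remainder for as long as possible.
Each prefix that is cut off is a least chain followed by one step, and the final remainder is a least chain.
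Suppose that $2K+1$ prefixes were cut off. By Lemma~\ref{lem:exchange}, we could replace a nonempty set of them by the least chains of their types and keep a counterexample.
This would preserve the type of the whole chain and make it smaller, which is a contradiction.
So the chain consists of at most $2K+1$ least chains and $2K$ steps.

This gives $O(K^2)$ pieces, and $O(K^2N\Phi\,2^N)$ nodes. Each node contributes at most two input symbols.
By Lemma~\ref{lem:single}, each letter in the substitution at a node is used at most once in the outputs, so a node contributes polynomially many output letters.
\qed

An exponential bound on the input length cannot be avoided, since the domain of a transducer of size polynomial in $h$ can consist of
the complete binary tree of height $h$ alone.

\subsection{Upper Bounds}

\begin{theorem}[Checking Equivalence]\label{thm:pspace}
Equivalence of STTs is decidable in {\sc Pspace}.
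\end{theorem}
\Proof
By Savitch's theorem, it suffices to find a counterexample nondeterministically in polynomial space.
Guess a modulus $p$ with polynomially many bits, and a residue $\zeta$.
The {\em fingerprint\/} of a word $u$ is the pair $(\zeta^{|u|},[u](\zeta))$ modulo $p$. The fingerprint of $uv$ is computable from those of $u$ and $v$.
The {\em summary\/} of a derivation is its root nonterminal together with the fingerprints of its $K$ registers.
A summary has polynomial size, and it is computable from the rule at the root and the summaries of the children.

First compute the summaries of the base derivations. Then maintain a list of $O(K^2)$ summaries, initially empty.
In each move, either add the summary of a base derivation, or apply a rule to members of the list and replace them by the result.
Accept if the list contains a summary with a final nonterminal for which the two outputs have different fingerprints.

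Every summary in the list belongs to a derivation, so acceptance implies that there is a counterexample.
Conversely, take the counterexample of Theorem~\ref{thm:small}, with outputs $u\ne v$ of length at most $L=2^{n^{O(1)}}$.
Its summary can be computed within the allowed list size, piece by piece from the bottom, going through each chain one step at a time.
The polynomial $[u]-[v]$ is nonzero, has degree less than $L$, and has coefficients of absolute value at most $|\Delta|$.
There is a prime $p>\max(L,|\Delta|)$ with polynomially many bits. Modulo $p$, this polynomial is nonzero and has fewer than $p$ roots.
So the algorithm accepts for some $\zeta$.
\qed

For the next theorem we use a result of Plandowski~\cite{Pl94}: given two context-free grammars, each of which is acyclic and has one rule per nonterminal,
one can decide in polynomial time whether they generate the same word.

\begin{theorem}[Bounded Number of Variables]\label{thm:ptime}
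For every fixed $k$, equivalence of STTs with at most $k$ variables is {\sc Ptime}-complete.
\end{theorem}
\Proof
Now $K\le4k$ and $\Phi$ are constants. There are polynomially many rules, base derivations, and least chains, and all can be computed in polynomial time.
So we can list all derivations from final nonterminals that are assembled from $O(K^2)$ of these pieces.
Each is a directed acyclic graph of polynomial size.
With one nonterminal for each node and register, its two outputs are generated by grammars of the above kind, and we compare them in polynomial time.
By Theorem~\ref{thm:small}, this finds a counterexample if one exists.

Hardness holds without variables. An STT can simulate a deterministic bottom-up tree automaton, and emptiness of such automata is
{\sc Ptime}-complete~\cite{TATA}.
\qed

\subsection{Lower Bounds}

\begin{lemma}[Intersection to Inequivalence]\label{lem:reduction}
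Given deterministic finite automata $A_1,\ldots,A_m$ of total size $s$, one can construct two transducers that are inequivalent exactly when
$L(A_1)\cap\cdots\cap L(A_m)\ne\emptyset$. One can obtain copyless STTs in time $s^{O(1)}2^{O(m)}$, and SSTs in time $s^{O(1)}2^{O(m\log m)}$.
\end{lemma}
\Proof
For a string $u$, let $g_i(u)=1$ if $A_i$ accepts $u$, and $g_i(u)=0$ otherwise.
Let $G$ be the product of Lemma~\ref{lem:and}. We first construct an SST that maps $\#u$ to $G(g(u))$.

Associate each factor $\phi=w^\lambda$ with the automaton $A_i$ such that $g_i$ occurs in $\lambda$, and with $A_1$ if $\lambda=1$.
There is a variable $x_{\phi,q}$ for each state $q$ of this automaton. On reading $\#$, the transducer stores $w$ in the variable of the initial state.
On a later symbol $\sigma$, it assigns to $x_{\phi,q'}$ the concatenation of all $x_{\phi,q}$ such that $\sigma$ leads from $q$ to $q'$.
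This is copyless because the automaton is deterministic.
At all times the variable of the current state holds $w$, and the other variables of $\phi$ are empty.
So $w^\lambda$ is the concatenation of the variables of the accepting states, of the rejecting states, or of all states, according as $\lambda$ is $g_i$, $1-g_i$, or $1$.
The output expression concatenates these values over all factors.

The second transducer is built in the same way from automata without accepting states. It has the same domain and always outputs $c_m$.
The two differ on $\#u$ exactly when $g(u)=\one$.
There are at most $5^m$ factors, and their words have length $2^{O(m\log m)}$. This proves the bound for SSTs.

An STT can instead read the long words from its input.
The {\em parse tree\/} of $\mu^j(c)$, for $c\in\{a,b\}$, is the internal symbol $c$ if $j=0$.
Otherwise it has a root labeled $(j,c)$, whose children are the parse trees of $\mu^{j-1}(c')$ for the successive letters $c'$ of $\mu(c)$.
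The word of each factor is the sequence of leaves of at most $H$ such trees.
We require the input to list these trees for all factors in order, followed by $\#u$. On other inputs the output is undefined.
To check this format, the states and stack symbols need only record the current factor, a label, and a position among siblings.
An extra variable $x$ collects the leaves, by $x:=xc$ at an internal symbol $c$ and $x:=x_p\,x$ at a return.
The other variables are pushed at calls and restored at returns.
After the trees of $\phi$, the content of $x$ is moved to the variable of $\phi$ for the initial state.
From then on the transducers work as before, and their size is $s^{O(1)}2^{O(m)}$.
\qed

\begin{theorem}[Hardness]\label{thm:hard}
Under polynomial-time reductions, inequivalence of copyless STTs is hard for $\mbox{\sc Nspace}(\log^2n)$, and inequivalence of SSTs is hard for
$\mbox{\sc Nspace}(\log^2n/\log\log n)$.
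Under the exponential time hypothesis, neither problem is solvable in polynomial time.
\end{theorem}
\Proof
We use Kozen's reduction to intersection of automata~\cite{Ko77}, with the tape divided into blocks.
Take a nondeterministic machine that, on an input of length $n$, uses $m-1$ blocks of $\lceil\log n\rceil$ work cells.
Describe a computation by a string with one symbol for each move, which gives the head positions, the symbols read, and the transition taken.
One automaton checks the control states, the head movements, the input symbols, and acceptance.
For each block, another automaton stores its content and checks the symbols read from it.
These $m$ automata have size polynomial in $n$, and their intersection is nonempty exactly when the machine accepts.
Now apply Lemma~\ref{lem:reduction}, with $m=O(\log n)$ for STTs and $m=O(\log n/\log\log n)$ for SSTs.

The exponential time hypothesis~\cite{IP01} excludes algorithms with running time $2^{o(v)}$ for 3-SAT with $v$ variables.
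After padding formulas to length $n=2^{\lceil\sqrt{v\log v}\,\rceil}$, satisfiability is in $\mbox{\sc Nspace}(\log^2n/\log\log n)$.
A polynomial-time algorithm for either problem would thus solve 3-SAT in time $2^{O(\sqrt{v\log v})}$.
\qed

Lemma~\ref{lem:and} also has a consequence that does not mention transducers.
A system of constant-free word equations is {\em independent\/} if, for each of its equations, some assignment of words violates that equation and satisfies all the others.

\begin{corollary}[Independent Systems]\label{cor:indep}
For every $m\ge1$, there is an independent system of $\binom{2m}{m}$ word equations in $8m$ unknowns.
\end{corollary}
\Proof
Use unknowns $a_j,b_j,\bar a_j,\bar b_j$ for $1\le j\le2m$.
For each set $I=\{j_1<\cdots<j_m\}$ of indices, rewrite the equation $G=c_m$ letter by letter.
In a factor $w^{g_i}$, replace $a$ and $b$ by $a_{j_i}$ and $b_{j_i}$.
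In a factor $w^{1-g_i}$, replace them by $\bar a_{j_i}$ and $\bar b_{j_i}$.
Everywhere else, replace them by $a_1\bar a_1$ and $b_1\bar b_1$.
Given a set $J$ of $m$ indices, assign $(a,b,\varepsilon,\varepsilon)$ to $(a_j,b_j,\bar a_j,\bar b_j)$ if $j\in J$, and $(\varepsilon,\varepsilon,a,b)$ otherwise.
The equation for $I$ becomes $G(g)=c_m$, where $g_i=1$ exactly when $j_i\in J$. It fails exactly when $I=J$.
\qed

\section{Discussion}

We have lowered the complexity of STT equivalence to {\sc Pspace}, determined it for a bounded number of variables, given lower bounds for the general case,
and shown that conflicts are needed to capture MSO.
We now relate these results to earlier work and state what remains open.

\mypar{Complexity of checking equivalence}
Engelfriet and Maneth proved that equivalence of deterministic MSO tree transducers is decidable~\cite{EM06}.
The {\sc coNExpTime} bound of~\cite{AD} is the best earlier bound for STTs that we know of; see also the survey~\cite{Ma14}.
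For string inputs, the {\sc Pspace} bound is due to~\cite{AC11,AD}; see also~\cite{MP19}.
Seidl, Maneth, and Kemper proved decidability for top-down tree-to-string transducers with unrestricted copying, and gave a randomized polynomial-time algorithm
for linear ones~\cite{SMK18}. Boiret and Palenta gave a deterministic one~\cite{BP16}.
Linear transducers process each subtree at most once, while Theorem~\ref{thm:ptime} allows any fixed number of variables.
We know of no earlier lower bound for STTs or SSTs beyond those inherited from the underlying automata.

\mypar{Test sets}
The proof of Theorem~\ref{thm:small} follows the plan of Plandowski's polynomial test sets for context-free languages~\cite{Pl94}, later improved by Mayer and Hamza~\cite{MH16}.
Default derivations, and the division of a path into least paths and extra edges, come from there.
Plandowski's key lemma concerns four nested choices in a linear grammar. Lemma~\ref{lem:sparse} replaces it by a statement that allows the factors of
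different choices to be interleaved arbitrarily.
Encoding words by polynomials is standard; see for example~\cite{Sa15}.
The covering argument in Lemma~\ref{lem:sparse} is the moving-knife procedure of fair division~\cite{DS61}.
Flows and their idempotents are common tools for SSTs, where flows are also called skeletons~\cite{FJ25}.

\mypar{Independent systems}
Karhum\"aki and Plandowski constructed independent systems of size $\Omega(n^4)$ in $n$ unknowns~\cite{KP96}, and we know of no larger earlier lower bound.
The way in which Corollary~\ref{cor:indep} turns a conjunction into an independent system follows their construction, which uses a constant number of switches.
Lemma~\ref{lem:and} allows any number of switches, and raises the bound to $\Omega(2^{n/4}/\sqrt n)$.

\mypar{Regular look ahead}
Copyless STTs with regular look ahead compute all MSO-definable transductions~\cite{AD}.
By Theorem~\ref{thm:copyless}, copyless STTs are therefore not closed under regular look ahead, in contrast with SSTs and with general STTs.

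\mypar{The remaining gap}
We have not determined whether equivalence is {\sc Pspace}-complete.
A version of Lemma~\ref{lem:and} with products constructible in time polynomial in $m$ would prove that it is, even for SSTs,
because intersection of an unbounded number of automata is {\sc Pspace}-complete~\cite{Ko77}.
Lemma~\ref{lem:sparse} shows only that such a product needs $m(m+1)/2$ factors: after the other switches are set to $1$, it implies that no $k+1$ switches
control at most $k$ factors each.
The true number lies between this bound and $5^m$.

\begin{thebibliography}{99}

\bibitem{AD}
Alur, R., D'Antoni, L.:
Streaming tree transducers.
arXiv:1104.2599 (2011); journal version in J. ACM \textbf{64}(5) (2017), article 31

\bibitem{NNP}
Nguy\~{\^e}n, L.T.D., No\^us, C., Pradic, P.:
Implicit automata in typed $\lambda$-calculi II: streaming transducers vs categorical semantics.
arXiv:2008.01050 (2020)

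\bibitem{AC11}
Alur, R., \v{C}ern\'y, P.:
Streaming transducers for algorithmic verification of single-pass list-processing programs.
In: POPL (2011) 599--610

\bibitem{Pl94}
Plandowski, W.:
Testing equivalence of morphisms on context-free languages.
In: ESA. LNCS 855 (1994) 460--470

\bibitem{TATA}
Comon, H., et al.:
Tree Automata Techniques and Applications (2007)

\bibitem{Ko77}
Kozen, D.:
Lower bounds for natural proof systems.
In: FOCS (1977) 254--266

\bibitem{IP01}
Impagliazzo, R., Paturi, R.:
On the complexity of $k$-SAT.
J. Comput. System Sci. \textbf{62}(2) (2001) 367--375

\bibitem{EM06}
Engelfriet, J., Maneth, S.:
The equivalence problem for deterministic MSO tree transducers is decidable.
Inf. Process. Lett. \textbf{100}(5) (2006) 206--212

\bibitem{Ma14}
Maneth, S.:
Equivalence problems for tree transducers: a brief survey.
arXiv:1405.5597 (2014)

\bibitem{MP19}
Muscholl, A., Puppis, G.:
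The many facets of string transducers.
In: STACS. LIPIcs 126 (2019) 2:1--2:21

\bibitem{SMK18}
Seidl, H., Maneth, S., Kemper, G.:
Equivalence of deterministic top-down tree-to-string transducers is decidable.
J. ACM \textbf{65}(4) (2018); arXiv:1503.09163

\bibitem{BP16}
Boiret, A., Palenta, R.:
Deciding equivalence of linear tree-to-word transducers in polynomial time.
arXiv:1606.03758 (2016)

\bibitem{MH16}
Mayer, M., Hamza, J.:
Optimal test sets for context-free languages.
arXiv:1611.06703 (2016)

\bibitem{Sa15}
Saarela, A.:
Systems of word equations, polynomials and linear algebra: a new approach.
European J. Combin. \textbf{47} (2015) 1--14

\bibitem{DS61}
Dubins, L.E., Spanier, E.H.:
How to cut a cake fairly.
Amer. Math. Monthly \textbf{68} (1961) 1--17

\bibitem{FJ25}
Filiot, E., Jecker, I., L\"oding, C., Muscholl, A., Puppis, G., Winter, S.:
Finite-valued streaming string transducers.
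TheoretiCS (2025), article 1; arXiv:2405.08171

\bibitem{KP96}
Karhum\"aki, J., Plandowski, W.:
On the size of independent systems of equations in semigroups.
Theor. Comput. Sci. \textbf{168}(1) (1996) 105--119

\end{thebibliography}
\end{document}
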